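\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\tiles}{\mathcal{T}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\rul}{\leftarrow}
\newcommand{\sends}{\rightsquigarrow}
\newcommand{\sg}{\mathrm{sign}}
\newcommand{\tl}{\mathrm{tile}}
\newcommand{\mk}{\mathrm{mark}}
\newcommand{\we}{\mathrm{west}}
\newcommand{\so}{\mathrm{south}}
\newcommand{\er}{\mathrm{err}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Col}{\mathsf{Col}}
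\newcommand{\Inn}{\mathsf{In}}
\newcommand{\Org}{\mathsf{Or}}
\newcommand{\True}{\mathit{True}}

\title{A Polarity Criterion and an Undecidability Theorem\\ for the Gupta--Belnap Fixed-Point Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent{\bf Background:}
A many-valued valuation scheme has the \emph{fixed-point property} if every system of circular definitions written with its operations has a solution. Languages evaluated by such a scheme can contain their own truth predicate. Monotonicity in an information order is sufficient for the property, but not necessary. In 1993, Gupta and Belnap asked which truth-functional schemes have it. The propositional answer is known for at most three truth values, where it suffices to test single equations.

\smallskip\noindent{\bf Objectives:}
We address the problem for any finite number of truth values, with or without quantifiers.

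\smallskip\noindent{\bf Methods:}
The induction rule of Van den Eede and Denecker for non-monotone definitions leaves negative occurrences fixed and reasons inductively about positive ones. We use a loosely analogous step for schemes whose syntax exhibits no polarity. We freeze part of each truth value and solve for the remainder.

\smallskip\noindent{\bf Results:}
A scheme with lattice conjunction and disjunction has the fixed-point property iff no covering pair of truth values depends negatively on itself. This can be tested in polynomial time. Without the lattice assumption, testing single equations fails for six truth values, and the property is undecidable. More precisely, there is one finite scheme with the property for which it is $\Pi^0_1$-hard to tell whether adding one connective preserves it. For schemes without quantifiers the problem is $\Pi^0_1$-complete.

\smallskip\noindent{\bf Conclusions:}
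The problem of Gupta and Belnap has a simple solution for finite lattice-based logics, and no decidable solution for finite-valued logics in general.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{The Fixed-Point Problem}

The liar sentence can be written as the circular definition $x \rul \lnot x$. In classical logic, no value of $x$ makes the two sides agree. In Kleene's logics, the third value $\vn$ (``neither'') does. Kripke \cite{Kripke75} showed that in these logics \emph{every} system of circular definitions has a solution, and hence that a language can contain its own truth predicate. His argument rests on the monotonicity of the connectives and quantifiers in the information order. It extends to the four-valued logic of Belnap and Dunn \cite{Visser84}.

Monotonicity is not the only possible reason for solutions to exist. Weak Kleene logic retains them when it is given the means to say that a sentence is neither true nor false, although this operation is not monotone \cite{GM84,GB93}. Gupta and Belnap \cite[Chapter~2]{GB93} therefore posed the \emph{fixed-point problem}: characterize the truth-functional schemes that have the fixed-point property.

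Mart\'inez-Fern\'andez \cite{MF07} gave a propositional formulation, based on Visser's stipulation logic \cite{Visser89}, and solved it for schemes with at most three values and a constant for each value. Such a scheme has the property iff every single equation $x \rul \varphi(x)$ has a solution. We call this the \emph{one-equation test}. We know of no characterization for larger numbers of values.

\subsection{Freezing Non-Monotone Dependencies}

Our method has a loose analogue in the sequent calculus of Van den Eede and Denecker for non-monotone inductive definitions \cite{VD26}. Their induction rule substitutes the induction hypothesis for positive occurrences of a defined predicate and leaves negative occurrences alone. As they explain, this reflects the stable semantics \cite{GL88}. The negative occurrences are frozen at a candidate solution, and what remains is a monotone definition.

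In an arbitrary scheme the connectives are just tables, so occurrences are not marked as positive or negative. We therefore divide each \emph{truth value} into two parts: its block under a congruence, and its position in that block. We freeze the blocks and solve for the positions. We use this step in two ways.

In a lattice scheme without liars, a minimal congruence allows a consistent polarity to be assigned inside the blocks. The frozen definition is then monotone, and finitely many inductions solve it.

In general, the frozen definition may consist of conditional liars $P \rul \lnot P \land C$. As in \cite{VD26}, such a definition forces $C$ to be false. The fixed-point property then says that all constraint problems of a certain kind are satisfiable, and we show that this can express a tiling problem.

\subsection{Related Work}

Our criterion for lattice schemes resembles the absence of odd cycles in the dependency graph of a logic program, which guarantees stable models \cite{Fages94,PY97}. Here the graph lives on pairs of truth values, and one graph serves for all definitions. Solving a quotient first is analogous to splitting a program \cite{LT94}.

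Orienting the pairs inside a minimal congruence is a technique of tame congruence theory \cite{HM88}. We need only an elementary case, which we prove directly. Moving a fixed point along a sequence of comparable monotone maps is the method behind dismantlability \cite{Rival76}. Roddy's product theorem \cite{Roddy94} implies that the one-equation test is correct for the propositional scheme of all monotone operations on a finite poset.

Our undecidability proof recognizes grids by using shared nodes and nondeterministic marks. The model for this is the undecidability of universality for automata on directed acyclic graphs \cite{ANR05}. In our setting the graphs may have cycles and arbitrary constants, and the nondeterminism must be obtained from deterministic truth tables.

\subsection{Contributions}

We prove the following results:
\begin{itemize}
\item a characterization of the fixed-point property for all finite schemes with lattice conjunction and disjunction, whatever their other connectives and quantifiers, together with a polynomial-time test (Theorem~\ref{thm:lattice});
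\item a six-valued scheme that passes the one-equation test and lacks the property (Proposition~\ref{prop:six});
\item undecidability of the property over a fixed set of truth values, even for schemes whose usual connectives and quantifiers are classical on classical inputs (Theorem~\ref{thm:undecidable}).
\end{itemize}
A request for a characterization is informal. What the last result excludes is every characterization that can be checked by an algorithm. As in \cite{MF07}, all truth values are available as constants.

\subsection{Overview}

Section~\ref{sec:schemes} defines schemes and freezing. Section~\ref{sec:lattice} treats lattice schemes. Section~\ref{sec:constraints} relates fixed points to constraint satisfaction, and Section~\ref{sec:undecidability} derives undecidability. Section~\ref{sec:conclusion} concludes. Three routine proofs are given in the appendices.

\section{Valuation Schemes}\label{sec:schemes}

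\subsection{Syntax and Semantics}

\begin{definition}
A \emph{scheme} $\sch$ consists of a finite non-empty set $A$ of \emph{truth values}, finitely many \emph{connectives} $f : A^m \to A$ with $m \geq 1$, and finitely many \emph{quantifiers} $Q$, which map non-empty subsets of $A$ to $A$.

\emph{Formulas} are built from variables and constants $a \in A$ by forming $f(\varphi_1,\dots,\varphi_m)$ and $Q_{j \in J}\,\varphi_j$. Here $J$ is a non-empty set, and $Q$ is applied to the set of values of the $\varphi_j$.

A \emph{system} is a family of equations $x_i \rul \varphi_i$, for $i \in I$, whose formulas contain only the variables $x_i$. It induces an operator $F : A^I \to A^I$, whose fixed points are its \emph{solutions}. The scheme has the \emph{fixed-point property} if every system has a solution.
\end{definition}

A system is \emph{finite} if it has finitely many equations and its formulas are finite. It is \emph{flat} if each right-hand side is a constant, a variable, or a single operation applied to variables. Introducing a variable for each subformula makes a system flat, and affects neither solvability nor finiteness.

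\begin{lemma}\label{lem:compact}
A scheme without quantifiers has the fixed-point property iff every finite system has a solution.
\end{lemma}

\begin{proof}
Each equation contains finitely many variables, so it defines a closed subset of the compact space $A^I$. Finitely many equations become a finite system once we add $x \rul x$ for the remaining variables that occur in them. So if finite systems are solvable, the closed sets have the finite intersection property.
\end{proof}

The original problem concerns truth. Consider a first-order language with the connectives and quantifiers of $\sch$, any function and predicate symbols, and a predicate $\True$. A \emph{ground model} has a domain that contains the sentences of the language, and interprets every symbol except $\True$. Predicates take values in $A$. A \emph{truth predicate} for the ground model is an interpretation of $\True$ that sends each sentence to its resulting value, and all other objects to a fixed default value.

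\begin{proposition}\label{prop:truth}
If $\sch$ has the fixed-point property, then every ground model has a truth predicate. If some finite system has no solution, then some ground model has no truth predicate.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:truth}.
\end{proof}

Whenever we establish the fixed-point property below, we solve all systems. Whenever we refute it, we exhibit a finite system. Our results therefore hold for both formulations.

\subsection{Freezing}

A \emph{basic translation} is a map $A \to A$ of the form $x \mapsto f(a_1,\dots,x,\dots,a_m)$ with constants in the other places, or of the form $x \mapsto Q(X \cup \{x\})$ with $X \subseteq A$. A \emph{translation} is a composite of zero or more basic translations. It is defined by a finite formula with one occurrence of $x$.

A preorder on $A$ is \emph{compatible} if every translation preserves it. A compatible equivalence relation is a \emph{congruence}, and its classes are \emph{blocks}. We extend relations on $A$ to $A^I$ coordinatewise.

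\begin{lemma}\label{lem:compatible}
A compatible preorder $\rho$ is preserved by the operator of every system.
\end{lemma}

\begin{proof}
By induction on formulas, it suffices to treat a single operation. For a connective, change the arguments one at a time and use transitivity. For a quantifier $Q$, suppose that $u_j \mathrel{\rho} v_j$ for all $j \in J$. There are only finitely many distinct pairs $(u_j,v_j)$, say $(u_1,v_1),\dots,(u_k,v_k)$. We pass from $Q\{u_1,\dots,u_k\}$ to $Q\{v_1,\dots,v_k\}$ by changing one entry at a time. Each step is the image of a pair in $\rho$ under a basic translation.
\end{proof}

In particular, a congruence $\theta$ yields a quotient scheme $\sch/\theta$, whose translations are induced by those of $\sch$. Every system over $\sch$ has a quotient system over $\sch/\theta$.

\begin{definition}
Fix a congruence $\theta$ and a system with operator $F$. A \emph{guess} is a family $C = (C_i)_{i \in I}$ of blocks. It is \emph{stable} if it solves the quotient system. In that case $F$ maps $\prod_i C_i$ into itself, and we call this restriction the \emph{frozen operator} $F^C$.
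\end{definition}

The blocks of any solution form a stable guess. Thus the solutions of a system are exactly the fixed points of its frozen operators.

\section{Lattice Schemes}\label{sec:lattice}

A \emph{lattice scheme} has connectives $\land$ and $\lor$ that make $A$ a lattice, with order $\leq$. Nothing is assumed about its other operations, and the lattice need not be distributive. Examples are all finite-valued \L ukasiewicz and G\"odel logics, and all expansions of strong Kleene logic and Belnap--Dunn logic by further connectives.

\subsection{Polarity}

We write $a \prec b$, and call this pair a \emph{cover}, if $a < b$ and nothing lies strictly between them. For a cover, the translation
\[
\pi_{ab}(x) = (x \lor a) \land b
\]
takes only the values $a$ and $b$, and fixes both. We write $(x,y) \sends (x',y')$ if some translation sends $x$ to $x'$ and $y$ to $y'$. This relation is transitive.

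\begin{definition}
A cover $c \prec d$ depends \emph{positively} on a cover $a \prec b$ if $(a,b) \sends (c,d)$, and \emph{negatively} if $(a,b) \sends (d,c)$. A lattice scheme is \emph{liar-free} if no cover depends negatively on itself.
\end{definition}

One cover may depend both positively and negatively on another, so a liar-free scheme need not be monotone. We show that this cannot happen inside a minimal congruence. Recall that the blocks of a lattice congruence are convex sublattices. Since $A$ is finite, they are intervals.

\begin{lemma}\label{lem:polarity}
Let $\sch$ be liar-free, and let $\theta$ be minimal among the congruences other than equality. There is a compatible partial order ${\sqsubseteq} \subseteq \theta$ in which the two elements of every cover inside a block are comparable.
\end{lemma}

\begin{proof}
We first show that, for every cover $c \prec d$ inside a block,
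\begin{equation}\label{eq:reach}
x \mathrel{\theta} y \text{ and } x \neq y \quad\text{imply}\quad (x,y) \sends (c,d) \text{ or } (x,y) \sends (d,c).
\end{equation}
Let $u \mathrel{\eta} v$ mean that $\pi_{cd}(g(u)) = \pi_{cd}(g(v))$ for all translations $g$. This is a congruence, and it does not relate $c$ and $d$. Hence $\theta \cap \eta$ is strictly smaller than $\theta$, so it is equality. Some translation $\pi_{cd} \circ g$ therefore separates $x$ from $y$, which proves \eqref{eq:reach}.

Some block has at least two elements, and so contains a cover $a \prec b$. Define
\[
x \sqsubseteq y \quad\text{iff}\quad x \mathrel{\theta} y \text{ and } \pi_{ab}(g(x)) \leq \pi_{ab}(g(y)) \text{ for all translations } g .
\]
This is a compatible preorder. It is antisymmetric by \eqref{eq:reach} for the cover $a \prec b$.

Suppose that $c \prec d$ lies inside a block, and that neither $c \sqsubseteq d$ nor $d \sqsubseteq c$. Then $(c,d) \sends (b,a)$ and $(d,c) \sends (b,a)$. By \eqref{eq:reach}, $(a,b) \sends (c,d)$ or $(a,b) \sends (d,c)$. In both cases $(a,b) \sends (b,a)$, which contradicts liar-freeness.
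\end{proof}

\begin{lemma}\label{lem:quotient}
Every quotient of a liar-free scheme is liar-free.
\end{lemma}

\begin{proof}
Suppose that a translation $g$ induces a map that exchanges the blocks of a cover $[a] \prec [b]$ in $\sch/\theta$. Replacing $b$ by $a \lor b$, we may assume that $a < b$. A maximal chain from $a$ to $b$ lies in $[a] \cup [b]$, so it contains a cover $c \prec d$ with $c \in [a]$ and $d \in [b]$.

The value $\pi_{cd}(g(c))$ lies in $\{c,d\}$ and is congruent to $\pi_{cd}(d) = d$. Since $c$ and $d$ are not congruent, it equals $d$. In the same way $\pi_{cd}(g(d)) = c$. So $c \prec d$ depends negatively on itself.
\end{proof}

\subsection{Characterization}

Frozen operators are monotone for $\sqsubseteq$. However, a block need not have a $\sqsubseteq$-least element, so one induction may not suffice. We use a finite sequence of inductions, some upward and some downward.

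\begin{lemma}\label{lem:frozen}
Let $\sch$ and $\theta$ be as in Lemma~\ref{lem:polarity}. For every system and every stable guess $C$, the frozen operator $F^C$ has a fixed point.
\end{lemma}

\begin{proof}
Let $P = \prod_i C_i$, ordered by $\sqsubseteq$. If $G : P \to P$ is monotone and $z \sqsubseteq G(z)$, then $G$ has a fixed point. Indeed, we can iterate $G$ transfinitely from $z$. Suprema at limit stages exist coordinatewise, because the blocks are finite, and the increasing sequence must become constant. Dually, $G$ has a fixed point if $G(z) \sqsubseteq z$.

Choose a maximal $\leq$-chain in each block. We define $u^0,\dots,u^r \in P$ as follows. The coordinate $u^0_i$ is the $\leq$-least element of $C_i$. At each step, select one block whose chain has not yet been exhausted, and move all coordinates belonging to that block one place up its chain. After finitely many steps, $u^r_i$ is the $\leq$-greatest element of $C_i$ for every $i$.

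Each step involves just one cover. By Lemma~\ref{lem:polarity}, we therefore have $u^j \sqsubseteq u^{j+1}$ or $u^{j+1} \sqsubseteq u^j$ for each $j<r$. Put
\[
G_j(z) = F^C(z) \land u^j ,
\]
with the meet taken coordinatewise. Each $G_j$ maps $P$ into $P$ and is monotone by Lemma~\ref{lem:compatible}. The map $G_0$ is constant, and $G_r = F^C$.

So $G_0$ has a fixed point. Suppose that $z = G_j(z)$. Since $\land$ preserves $\sqsubseteq$, we have $z \sqsubseteq G_{j+1}(z)$ or $G_{j+1}(z) \sqsubseteq z$. Thus $G_{j+1}$ has a fixed point. By induction on $j$, so does $G_r$.
\end{proof}

\begin{theorem}[Polarity criterion]\label{thm:lattice}
For a lattice scheme $\sch$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\sch$ has the fixed-point property;
\item every finite system consisting of one equation has a solution;
\item $\sch$ is liar-free.
\end{enumerate}
These conditions can be tested in time polynomial in the size of the tables of $\sch$.
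\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If a translation $g$ exchanges the elements of a cover $a \prec b$, then $x \rul \pi_{ab}(g(x))$ has no solution. So (ii) implies (iii).

We derive (i) from (iii) by induction on $|A|$. The case $|A|=1$ is trivial. Otherwise, choose a congruence $\theta$ that is minimal among those other than equality. The lattice scheme $\sch/\theta$ has fewer values and is liar-free by Lemma~\ref{lem:quotient}. By the induction hypothesis, every system over $\sch$ has a stable guess. By Lemma~\ref{lem:frozen}, it has a solution.

Finally, $\sends$ is reachability in the graph on $A^2$ whose edges are given by basic translations. This graph can be read off the tables in polynomial time.
\end{proof}

\subsection{Examples}

\begin{example}
Let $A = \{0,1\}^2$, with coordinatewise $\land$ and $\lor$ and the connectives $\kappa(p,q) = (0,p)$ and $\nu(p,q) = (0,1-p)$. For every translation, the first output coordinate is monotone in $p$ and independent of $q$. The second is monotone in $q$ when $p$ is fixed. A cover changes only one coordinate, so the scheme is liar-free and has the fixed-point property.

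Kripke's argument does not apply directly. If a compatible preorder relates two values with different first coordinates, then by $\kappa$ and $\nu$ it relates $(0,0)$ and $(0,1)$ in both directions. Hence no compatible partial order has a least element.
\end{example}

\begin{example}
In Belnap--Dunn logic, $\vf < \vn < \vt$ and $\vf < \vb < \vt$. Negation exchanges $\vt$ and $\vf$ and fixes the other values. The pairs
\[
(\vn,\vf),\quad (\vn,\vt),\quad (\vf,\vb),\quad (\vt,\vb)
\]
generate the information order. They can be reached from one another by negation and by meets and joins with $\vn$ and $\vb$. Thus, in any expansion of this logic, the only congruence other than equality is the total one.

If the expansion is liar-free, the order of Lemma~\ref{lem:polarity} contains these four pairs or their four converses. It cannot relate $\vt$ and $\vf$, since negation exchanges them. So it is the information order or its converse. Together with \cite{Visser84}, this shows that an expansion has the fixed-point property exactly when all its operations are monotone in the information order.
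\end{example}

\section{Correspondence to Constraint Satisfaction}\label{sec:constraints}

In a liar-free lattice scheme, every stable guess for a minimal congruence leads to a solution. We now construct schemes in which stable guesses always exist, and the difficulty lies in choosing one.

\begin{definition}
A \emph{constraint language} $\Gamma$ over a finite non-empty set $B$ is a finite non-empty set of relations $R \subseteq B^{1+m}$, where $m \geq 1$ may depend on $R$. An \emph{instance} has a finite set $X$ of variables and, for each $v \in X$, exactly one constraint
\[
R(v;a_1,\dots,a_m), \qquad R \in \Gamma,\quad a_1,\dots,a_m \in X \cup B .
\]
We call the $a_k$ the \emph{arguments} of $v$. Repetitions and cycles are allowed. We call $\Gamma$ \emph{total} if every instance is satisfiable.
\end{definition}

The scheme $\sch(\Gamma)$ has truth values $B \times \{0,1\}$ and no quantifiers. For each $R \in \Gamma$ it has the connective
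\[
c_R\big((b,p),(b_1,p_1),\dots,(b_m,p_m)\big) =
\begin{cases}
(b,0) & \text{if } R(b;b_1,\dots,b_m),\\
(b,1-p) & \text{otherwise.}
\end{cases}
\]
Having the same first component is a congruence, and we identify its blocks with the elements of $B$. Once the blocks are frozen, only the first argument of $c_R$ affects the result. The equation $x \rul c_R(x,\dots)$ then becomes a liar on the second component, conditional on the violation of $R$.

In a flat system, we call $y$ the \emph{head} of $x$ if the equation for $x$ is $x \rul y$ or $x \rul c_R(y,\dots)$. In a finite flat system, following heads from any variable leads to an equation with a constant right-hand side, or into a \emph{head cycle}.

\begin{lemma}\label{lem:cycles}
If all instances of $\Gamma$ with $k$ variables are satisfiable, then every finite flat system over $\sch(\Gamma)$ with $k$ head cycles has a solution.
\end{lemma}

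\begin{proof}
A guess is stable iff each variable has the same block as its head, and each variable defined by a constant has the block of that constant. Stable guesses therefore correspond to assignments of elements of $B$ to the head cycles. For a variable $y$, let $\hat y$ be the cycle to which it leads, or the block of the constant to which it leads.

We form an instance whose variables are the cycles. If a cycle $v$ contains an equation with a connective, select one such equation $x \rul c_R(y_0,y_1,\dots,y_m)$. Give $v$ the constraint $R(v;\hat y_1,\dots,\hat y_m)$, and note that $\hat y_0 = v$. Give the other cycles arbitrary constraints.

A satisfying assignment determines a stable guess. Under its frozen operator, the second component of a variable is constant or depends only on that of its head. For each selected equation it is constantly $0$. Assign $0$ to the variable of each selected equation, and to one variable on each cycle without connectives. Assign the prescribed second components to the variables defined by constants. Now compute every other second component from that of the head. The result is a fixed point.
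\end{proof}

\begin{theorem}[Correspondence]\label{thm:correspondence}
If $\Gamma$ is total, then $\sch(\Gamma)$ has the fixed-point property. Otherwise, some finite system over $\sch(\Gamma)$ has no solution.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:compact} and \ref{lem:cycles} by flattening. For the second, take an unsatisfiable instance. Replace each constraint $R(v;a_1,\dots,a_m)$ by the equation $v \rul c_R(v,a_1,\dots,a_m)$, reading a constant $b \in B$ as $(b,0)$. The first components of a solution would violate some constraint, and the corresponding equation would give $p = 1-p$.
\end{proof}

\begin{proposition}\label{prop:six}
There is a six-valued scheme with two binary connectives in which every single equation has a solution, but some system of two equations has none.
\end{proposition}

\begin{proof}
Let $B = \{0,1,2\}$, and let $\alpha$ and $\beta$ be the transpositions $(0\;1)$ and $(1\;2)$. Let $\Gamma$ consist of the relations $v = \alpha(a)$ and $v = \beta(a)$. Each transposition has a fixed point, so all instances with at most one variable are satisfiable.

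Flatten an equation $x \rul \varphi(x)$. Every head cycle passes through $x$, so there is at most one. By Lemma~\ref{lem:cycles}, the equation has a solution. On the other hand, the instance $u = \alpha(v)$, $v = \beta(u)$ is unsatisfiable, because $\alpha\beta$ is a $3$-cycle. The proof of Theorem~\ref{thm:correspondence} turns it into two equations without a solution.
\end{proof}

\section{Undecidability}\label{sec:undecidability}

A \emph{tile system} consists of a finite set $\tiles$ and relations $H,V \subseteq \tiles^2$. A \emph{tiling} is a map $\tau : \N^2 \to \tiles$ such that $(\tau(i,j),\tau(i+1,j)) \in H$ and $(\tau(i,j),\tau(i,j+1)) \in V$ for all $i,j$. It \emph{extends} a word $w = w_0 \cdots w_n$ if $\tau(i,0) = w_i$ for $i \leq n$. We use a standard form of the completion problem \cite{Robinson71}.

\begin{lemma}\label{lem:tiles}
There is a tile system for which the set of words that extend to a tiling is $\Pi^0_1$-hard.
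\end{lemma}

\begin{proof}
See Appendix~\ref{app:undecidability}.
\end{proof}

We fix this tile system. For each non-empty word $w$ we construct a language $\Gamma_w$ that is total iff $w$ extends to a tiling. If $w$ does not extend, a large square grid will be an unsatisfiable instance. If it does, we must satisfy \emph{every} instance. Two devices make this possible. \emph{Marks} expose wiring that does not form a grid. \emph{Signs} deal with constants and with interactions between several grids.

\subsection{The Constraint Language}

The set $B$ consists of a symbol $*$ and all records with the following six fields:
\[
\sg,\ \mk,\ \er \in \{0,1\}, \qquad \tl \in \tiles, \qquad \we,\ \so \in \{0,1,-\}.
\]
The pair $(\tl,\mk)$ is the \emph{label} of a record. The fields $\we$ and $\so$ will store the marks of its neighbours, with $-$ for a missing neighbour.

There are three \emph{cell relations}: $\Row(x;y)$, $\Col(x;z)$ and $\Inn(x;y,z)$. We think of $y$ as the western neighbour of $x$, and of $z$ as the southern one. The arguments \emph{fit} if none of them is $*$ and the appropriate condition below holds:
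\[
\begin{array}{ll}
\Row: & \so(y) = -,\\
\Col: & \we(z) = -,\\
\Inn: & \sg(y) = \sg(z) \text{ and } \so(y) = \we(z) \neq - .
\end{array}
\]
If the arguments do not fit, the relation holds iff $x = *$. If they fit, it holds iff $x$ is a record with the following properties:
\begin{itemize}
\item $\sg(x)$ is the sign of the arguments;
\item $\we(x) = \mk(y)$ and $\so(x) = \mk(z)$, with value $-$ when the argument in question is absent;
\item $\er(x) = 1$ iff some argument has $\er = 1$, or $y$ is present and $(\tl(y),\tl(x)) \notin H$, or $z$ is present and $(\tl(z),\tl(x)) \notin V$.
\end{itemize}
Thus the arguments and a freely chosen label determine $x$. The label is ignored if $x = *$.

Let $w = w_0 \cdots w_n$. A tuple $(z,y_0,\dots,y_n)$ \emph{refutes} $w$ if:
\begin{enumerate}[label=(R\arabic*)]
\item all its entries are records with the same sign;
\item $\so(y_i) = -$ for all $i$, $\we(y_0) = -$, and $\we(y_i) = \mk(y_{i-1})$ for $1 \leq i \leq n$;
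\item $\er(z) = 1$, or $\tl(y_i) \neq w_i$ for some $i$.
\end{enumerate}
The \emph{origin relation} $\Org_w(x;z,y_0,\dots,y_n)$ holds iff $x$ is a record with $\we(x) = \so(x) = -$ and $\er(x) = 0$ that satisfies the following \emph{sign condition}: if the arguments refute $w$, then $\sg(x)$ differs from their common sign.

Let $\Gamma_w = \{\Row,\Col,\Inn,\Org_w\}$. Neither $B$ nor the cell relations depend on $w$.

\begin{lemma}\label{lem:grid}
If $w$ does not extend to a tiling, then $\Gamma_w$ is not total.
\end{lemma}

\begin{proof}
By K\H{o}nig's lemma, there is an $N \geq n$ such that no assignment of tiles to $\{0,\dots,N\}^2$ respects $H$ and $V$ and has a bottom row beginning with $w$. Take variables $v_{i,j}$ for $0 \leq i,j \leq N$, with the constraints
\begin{gather*}
\Row(v_{i,0};v_{i-1,0}), \qquad \Col(v_{0,j};v_{0,j-1}), \qquad \Inn(v_{i,j};v_{i-1,j},v_{i,j-1}) \qquad (i,j \geq 1),\\
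\Org_w(v_{0,0};v_{N,N},v_{0,0},\dots,v_{n,0}).
\end{gather*}
Suppose that they are satisfied. By induction on $i+j$, each $v_{i,j}$ is a record with the sign of $v_{0,0}$, and its fields $\we$ and $\so$ store the marks of its neighbours in the square. For an inner cell, the arguments fit because
\[
\so(v_{i-1,j}) = \mk(v_{i-1,j-1}) = \we(v_{i,j-1}).
\]
Any violation of $H$ or $V$ in the square propagates to $\er(v_{N,N})$. By the choice of $N$, the arguments of $v_{0,0}$ refute $w$. Their sign is that of $v_{0,0}$, which violates the sign condition.
\end{proof}

\begin{lemma}\label{lem:total}
If $w$ extends to a tiling $\tau$, then $\Gamma_w$ is total.
\end{lemma}

\begin{proof}
Consider an instance. We call a variable a \emph{cell} or an \emph{origin} according to its constraint.

\smallskip\noindent\textbf{Step 1: cycles of cells.}
Assign $*$ to every cell from which there is an infinite path, following arguments, that consists of cells. Each such cell has an argument of the same kind, so its constraint holds. Replace these variables by the constant $*$ in the remaining constraints. There are now no cycles consisting of cells.

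Suppose that we choose a sign for each origin and a label for each variable. This fixes the values of the origins, with $\we=\so=-$ and $\er=0$. By recursion, it also fixes values for the cells that satisfy their constraints. Only the sign conditions remain to be met.

The \emph{cone} of an origin $o$ is the least set that contains the arguments of $o$ and the arguments of every cell in the set. The origins and constants in the cone are the \emph{sources} of $o$. There is at least one source. Cells propagate both $*$ and signs, so
\begin{equation}\label{eq:cone}
\parbox{0.85\textwidth}{if the arguments of $o$ refute $w$, then all members of its cone have records as values, and these have the same sign.}
\end{equation}

\smallskip\noindent\textbf{Step 2: signs.}
Form the directed graph with an edge from each origin to each of its sources. In every strongly connected component of origins that no edge leaves, choose one \emph{leader}. Every other origin $o$ has a path to a leader or a constant. Let $p(o)$ be the next vertex on a shortest such path.

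Give the leaders sign $0$. By induction on the length of these paths, give every other origin $o$ the sign opposite to that of $p(o)$. If $p(o)$ is the constant $*$, choose either sign. By \eqref{eq:cone}, the sign condition of $o$ holds whatever labels we choose.

\smallskip\noindent\textbf{Step 3: labels.}
All sources of a leader lie in its component. In particular, its cone contains no constants. Every member of its cone is a source or leads through cells to a source, so the cones of distinct leaders are disjoint. It therefore suffices to fix one leader, with arguments $z,y_0,\dots,y_n$, and to label its cone so that these do not refute $w$.

We assign \emph{positions} in $\N^2$ to some members of the cone, by recursion:
\begin{itemize}
\item every origin has position $(0,0)$;
\item a $\Row$-cell whose argument has position $(i,0)$ has position $(i+1,0)$;
\item a $\Col$-cell whose argument has position $(0,j)$ has position $(0,j+1)$;
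\item an $\Inn$-cell whose western and southern arguments have positions $(i,j+1)$ and $(i+1,j)$ has position $(i+1,j+1)$.
\end{itemize}
The other cells have no position. For a function $\mu : \N^2 \to \{0,1\}$, to be chosen below, give each variable at position $(i,j)$ the label $(\tau(i,j),\mu(i,j))$. Label the others arbitrarily. Put $\mu(-1,j) = \mu(i,-1) = -$. Since $\tau$ is a tiling, induction shows that a variable at position $(i,j)$ either has value $*$ or satisfies
\begin{equation}\label{eq:position}
\we = \mu(i-1,j), \qquad \so = \mu(i,j-1), \qquad \er = 0 .
\end{equation}

\textbf{Case}: some cell in the cone has no position. Choose such a cell whose arguments all have positions. We arrange that its arguments do not fit. Its value is then $*$, and \eqref{eq:cone} finishes this case. There is nothing to prove if an argument has value $*$, so we may use \eqref{eq:position}.

For a $\Row$-cell, the argument has position $(i,j)$ with $j \geq 1$, so its field $\so$ is not $-$. The case of a $\Col$-cell is symmetric. For an $\Inn$-cell, let the western and southern arguments have positions $(i,j)$ and $(k,l)$. If $j=0$ or $k=0$, they do not fit. Otherwise $(i,j-1) \neq (k-1,l)$, since equality would give the cell a position. We choose $\mu$ to differ at these two points, and again the arguments do not fit.

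\textbf{Case}: all members of the cone have positions, but some $y_i$ is not at $(i,0)$. Take the least such $i$, and let $(k,l)$ be the position of $y_i$. We arrange that (R1) or (R2) fails. As before, we may use \eqref{eq:position}. If $l \geq 1$, or if exactly one of $i$ and $k$ is $0$, then (R2) fails. Otherwise $l=0$, and $i$ and $k$ are distinct and positive. We choose $\mu(k-1,0) \neq \mu(i-1,0)$. Since $y_{i-1}$ is at $(i-1,0)$, this gives $\we(y_i) \neq \mk(y_{i-1})$.

\textbf{Case}: all members of the cone have positions, and each $y_i$ is at $(i,0)$. Choose any $\mu$. If (R1) holds, then $\tl(y_i) = \tau(i,0) = w_i$ for all $i$, and $\er(z) = 0$ by \eqref{eq:position}. So (R3) fails.

\smallskip
In all cases the sign condition of the leader holds. Labelling the variables outside the cones of leaders arbitrarily, we obtain a satisfying assignment.
\end{proof}

\subsection{The Main Theorem}

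The schemes $\sch(\Gamma_w)$ lack the usual logical operations. These can be added without affecting the fixed-point property.

Let $\sch$ be a scheme without quantifiers, with values $A$, and fix $d \in A$. The scheme $\sch^{K}$ has the values of $A$ and three new values $\vt$, $\vf$ and $\vn$. It has the connectives of $\sch$, which read each new value as $d$. It also has the weak Kleene operations $\lnot$, $\land$, $\lor$, $\forall$ and $\exists$. These behave classically if all inputs lie in $\{\vt,\vf\}$, and return $\vn$ otherwise.

\begin{lemma}\label{lem:kleene}
If $\sch$ has the fixed-point property, then so does $\sch^K$. A system without a solution in $\sch$ has no solution in $\sch^K$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:undecidability}.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:undecidable}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item There is a finite set of truth values over which the fixed-point property of schemes without quantifiers is $\Pi^0_1$-complete.
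\item There is a scheme $\sch_0$ that has the fixed-point property, and whose operations $\lnot,\land,\lor,\forall,\exists$ are classical on classical inputs, for which it is $\Pi^0_1$-hard to decide whether the property survives the addition of one given connective.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:correspondence} and Lemmas~\ref{lem:grid} and \ref{lem:total}, the scheme $\sch(\Gamma_w)$ has the fixed-point property iff $w$ extends to a tiling. Its tables are computable from $w$, and its set of values $B \times \{0,1\}$ is fixed. Lemma~\ref{lem:tiles} gives hardness in (i). Membership in $\Pi^0_1$ follows from Lemma~\ref{lem:compact}, since solvability of a finite system is decidable.

For (ii), let $\sch_0 = \sch(\{\Row,\Col,\Inn\})^K$. With the same choice of $d$, the scheme $\sch(\Gamma_w)^K$ is obtained from $\sch_0$ by adding one connective. By Lemma~\ref{lem:kleene}, it has the fixed-point property iff $w$ extends to a tiling. Some word does extend, and removing a connective preserves the property. Hence $\sch_0$ has it.
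\end{proof}

\begin{corollary}
Consider the schemes without quantifiers over the value set of Theorem~\ref{thm:undecidable}(i).
\begin{enumerate}[label=(\roman*)]
\item Those with the fixed-point property are not recursively enumerable.
\item There is no computable function $N$ such that every scheme $\sch$ without the property has an unsolvable system of at most $N(\sch)$ equations.
\end{enumerate}
\end{corollary}

\begin{proof}
A $\Pi^0_1$-hard set is not recursively enumerable. For (ii), the functions $A^k \to A$ defined by formulas can be computed by closing the projections and constants under the connectives. It is therefore decidable whether all systems of $k$ equations have solutions. A computable bound $N$ would make the fixed-point property decidable.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Freezing reduces the solution of a circular definition to choosing a stable guess and solving what remains. For lattice schemes, the absence of a one-sentence liar makes the remainder monotone at every level of a chain of congruences. This yields a polynomial-time answer to the question of Gupta and Belnap (Section~\ref{sec:lattice}). For general schemes, choosing the guess is a constraint problem (Section~\ref{sec:constraints}), and no algorithm decides whether a good choice always exists (Section~\ref{sec:undecidability}).

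We leave the following questions open:
\begin{itemize}
\item The one-equation test is correct for propositional schemes with three values and fails for six. Is it correct for four or five?
\item The number of values in Theorem~\ref{thm:undecidable} is fixed but large. What is the least number for which the problem is undecidable?
\item Does the one-equation test remain correct if we assume only a semilattice conjunction? The conjunction of $\sch^K$ is not idempotent on the values of $\sch$, so Theorem~\ref{thm:undecidable} does not exclude this.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ANR05}
S.~Anantharaman, P.~Narendran and M.~Rusinowitch.
Closure properties and decision problems of dag automata.
\emph{Information Processing Letters} 94 (2005), 231--240.

\bibitem{Fages94}
F.~Fages.
Consistency of Clark's completion and existence of stable models.
\emph{Methods of Logic in Computer Science} 1 (1994), 51--60.

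\bibitem{GL88}
M.~Gelfond and V.~Lifschitz.
The stable model semantics for logic programming.
In \emph{Proceedings of ICLP/SLP}, MIT Press, 1988, 1070--1080.

\bibitem{GB93}
A.~Gupta and N.~Belnap.
\emph{The Revision Theory of Truth}.
MIT Press, 1993.

\bibitem{GM84}
A.~Gupta and R.~L. Martin.
A fixed point theorem for the weak Kleene valuation scheme.
\emph{Journal of Philosophical Logic} 13 (1984), 131--135.

\bibitem{HM88}
D.~Hobby and R.~McKenzie.
\emph{The Structure of Finite Algebras}.
Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{Kripke75}
S.~Kripke.
Outline of a theory of truth.
\emph{Journal of Philosophy} 72 (1975), 690--716.

\bibitem{LT94}
V.~Lifschitz and H.~Turner.
Splitting a logic program.
In \emph{Proceedings of ICLP}, MIT Press, 1994, 23--37.

\bibitem{MF07}
J.~Mart\'inez-Fern\'andez.
Maximal three-valued clones with the Gupta--Belnap fixed-point property.
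\emph{Notre Dame Journal of Formal Logic} 48 (2007), 449--472.

\bibitem{PY97}
C.~H. Papadimitriou and M.~Yannakakis.
Tie-breaking semantics and structural totality.
\emph{Journal of Computer and System Sciences} 54 (1997), 48--60.

\bibitem{Rival76}
I.~Rival.
A fixed point theorem for finite partially ordered sets.
\emph{Journal of Combinatorial Theory, Series A} 21 (1976), 309--318.

\bibitem{Robinson71}
R.~M. Robinson.
Undecidability and nonperiodicity for tilings of the plane.
\emph{Inventiones Mathematicae} 12 (1971), 177--209.

\bibitem{Roddy94}
M.~S. Roddy.
Fixed points and products.
\emph{Order} 11 (1994), 11--14.

\bibitem{VD26}
R.~Van den Eede and M.~Denecker.
A sequent calculus for non-monotone inductive definitions.
arXiv:2604.19382, 2026.

\bibitem{Visser84}
A.~Visser.
Four valued semantics and the Liar.
\emph{Journal of Philosophical Logic} 13 (1984), 181--212.

\bibitem{Visser89}
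A.~Visser.
Semantics and the liar paradox.
In \emph{Handbook of Philosophical Logic}, vol.~IV, Reidel, 1989, 617--706.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:truth}}\label{app:truth}

\begin{proof}
Given a ground model, take a variable $x_\sigma$ for each sentence $\sigma$. We translate a first-order formula, under an assignment to its free variables, as follows. An atom $\True(t)$ becomes $x_\sigma$ if $t$ denotes the sentence $\sigma$, and becomes the default value if $t$ does not denote a sentence. Every other atom becomes its value. Connectives are retained, and a quantifier is applied to the family of instances indexed by the domain. Define $x_\sigma$ by the translation of $\sigma$. The solutions of this system are the truth predicates.

Conversely, take a finite system without a solution, which we may assume to be flat. Introduce a name $c_i$ for each variable $x_i$. According as the right-hand side for $x_i$ is a constant $a$, a variable $x_j$, a formula $f(x_{j_1},\dots,x_{j_m})$, or a formula $Q_{j \in J}\,x_j$, let $\sigma_i$ be
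\[
P_a, \qquad \True(c_j), \qquad f(\True(c_{j_1}),\dots,\True(c_{j_m})), \qquad Qv\,\True(g_i(v)).
\]
Let the domain be the set of sentences. Interpret the atom $P_a$ as $a$, the name $c_i$ as $\sigma_i$, and $g_i$ as a function with range $\{\sigma_j \mid j \in J\}$. If this ground model had a truth predicate, the values of the $\sigma_i$ would solve the system.
\end{proof}

\section{Proofs of Section~\ref{sec:undecidability}}\label{app:undecidability}

\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
Fix a deterministic Turing machine with a $\Sigma^0_1$-complete halting set and a one-way infinite tape, whose head never leaves the tape. The content of a tape square is a symbol, possibly accompanied by the state. The next content of a square is a partial function $\delta(p,q,r)$ of the contents of its left neighbour, itself and its right neighbour. The left neighbour of the first square is a special marker. We leave $\delta$ undefined when $q$ carries the halting state.

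The tiles are the triples $(p,q,r)$, together with a second copy $\Box$ of the all-blank triple. The relation $H$ requires consecutive triples to overlap correctly, and allows only $\Box$ to follow $\Box$. The relation $V$ allows $(p',q',r')$ above $(p,q,r)$ iff $q' = \delta(p,q,r)$, and $p'$ is the marker exactly when $p$ is.

Given an input, let $w$ list the triples of the initial configuration up to the last one that is not all blank, followed by $\Box$. In a tiling that extends $w$, the bottom row describes the initial configuration. By induction, row $j$ describes the configuration after $j$ steps, so the machine does not halt. Conversely, a non-halting computation gives such a tiling.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kleene}]
The map that fixes $A$ and sends $\vt,\vf,\vn$ to $d$ commutes with the connectives of $\sch$. It therefore sends an $\sch^K$-solution of a system over $\sch$ to an $\sch$-solution. This proves the second claim.

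For the first, take a flat system over $\sch^K$. From each variable, follow equations of the form $x \rul y$ for as long as possible. If this never ends, replace the equation of the variable by $x \rul \vn$. Any solution of the new system solves the old one.

Every variable now leads to a constant or an operation whose values lie entirely in $A$ or entirely in $\{\vt,\vf,\vn\}$. Call it an $A$-variable or a $K$-variable accordingly. Replace the $K$-variables among the arguments of connectives of $\sch$ by $d$. Replace the $A$-variables among the arguments of weak Kleene operations by $\vn$. These replacements do not change the value of any right-hand side, provided that each variable has a value of its own kind.

The system has now split into two independent parts. The part on the $A$-variables has a solution by assumption. The part on the $K$-variables is monotone for the order in which $\vn$ lies below $\vt$ and $\vf$, so transfinite iteration from $\vn$ solves it. Together, these give a solution of the original system.
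\end{proof}

\end{document}
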